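# Five counting statistics identify every pure state of a Bose Josephson junction among all density matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $N$ bosons in two modes, read out by rotating the collective spin and counting atoms. We prove that, for every $N$, the counting statistics along five state-independent axes distinguish every pure state from every other state, pure or mixed. Four axes cannot do this when $N\ge2$ is a power of two, so five is the smallest number valid for all $N$. States of rank at most $r$, such as partially decohered superpositions of $r$ phase states, are determined in the same sense by $8r-2$ axes. A general state requires $2N+1$. No states are excepted, and the reconstruction is a convex problem. We also show that any fixed number of axes has a worst-case sensitivity to noise that grows exponentially with $N$.

## I. Introduction

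Evidence for a macroscopic superposition is only as strong as the set of alternatives that it excludes. Interference fringes exclude the incoherent mixture of the components. A complete identification must exclude every other density matrix, and it cannot assume purity, which is the property under test.

In a Bose Josephson junction, interactions turn a phase state into a superposition of several phase states by the mechanism of Yurke and Stoler [1]. Ferrini, Minguzzi and Hekking [2] proposed to detect these states through the full counting statistics of the equatorial spin components. They found fringes that separate superpositions of three or more components from the corresponding mixtures, and they built a quasi-probability distribution from the statistics at all equatorial angles. As they point out, the method misses the two-component superposition, and the distribution does not determine the state.

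Their readout is a Stern–Gerlach measurement on a spin $N/2$. For a general state, $2N+1$ axes are sufficient [3] and necessary [4]. Reconstruction algorithms and error estimates are given in Refs. [5,6]. If the state is known to be pure, three axes suffice outside an exceptional set [7,8], and for spin 1 four axes distinguish all pairs of pure states [9].

More is known when arbitrary orthonormal bases can be measured. Five bases then identify every pure state among all states, either adaptively [10] or with a fixed choice [11]. For rank $r$, $4r+1$ bases suffice outside an exceptional set [12]. These constructions require operations beyond spin rotations, and that restriction can matter: for an oscillator, no finite set of quadratures even distinguishes all pure states [13]. To our knowledge, no $N$-independent number of spin axes has been shown to identify every pure state among all states.

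Here we prove that five axes do so, and that this number is optimal. Section II sets up the model and a uniqueness criterion. Section III treats pure states, and Sec. IV treats states of bounded rank. Section V deals with noise and with the limits of the results.

## II. Two-mode model and counting statistics

Let $|k\rangle$, $k=0,\dots,N$, be the Fock state with $k$ atoms in the first well. The spin operators act as
$$J_z|k\rangle=(k-N/2)|k\rangle,\qquad J_+|k\rangle=\sqrt{(k+1)(N-k)}\,|k+1\rangle,$$
with $J_-=J_+^\dagger$. For an axis $\vec n$ with polar angle $\theta$ and azimuth $\phi$, and a Hermitian operator $X$, define
$$P^X_{\vec n}(m)=\langle m|R^\dagger XR|m\rangle,\qquad R=\exp\Big[-\frac\theta2\big(e^{-i\phi}J_+-e^{i\phi}J_-\big)\Big].\tag{1}$$
If $X$ is a density matrix, this is the full counting statistics of $\vec n\cdot\vec J$.

Equatorial axes alone are never sufficient. The antiunitary map $|k\rangle\mapsto|N-k\rangle$ commutes with $J_x$ and $J_y$, so a state and its image have the same equatorial statistics.

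We call a set of axes **$r$-determining** if the following holds. Whenever a state $\sigma$ of rank at most $r$ and an *arbitrary* state $\rho$ have the same statistics along all these axes, $\rho=\sigma$. We call $X$ *invisible* if $P^X_{\vec n}=0$ for every axis of the set. We write $n_\pm(X)$ for the numbers of positive and negative eigenvalues.

**Criterion** [14]. *A set of axes is $r$-determining if and only if there is no invisible $X\neq0$ with $n_-(X)\le r$.*

Indeed, $X=\rho-\sigma$ has $n_-(X)\le r$. Conversely, an invisible $X\neq 0$ is traceless, so its normalized positive and negative parts are different states with equal statistics. The condition $n_-\le r$ is preserved under limits, congruences and passage to principal submatrices.

Following Weigert [7], we use axes that lie close together. Put
$$\kappa_k=2^{-k}\prod_{i=0}^{k-1}\sqrt{(i+1)(N-i)}.$$
Expanding $R$ to lowest order gives the coefficient of $X_{kl}$ in Eq. (1), for $k\le l$:
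$$\langle m|R^\dagger|k\rangle\langle l|R|m\rangle=(\theta e^{-i\phi})^{l-k}\,\frac{\kappa_l}{\kappa_k}\,\big[g^m_{kl}+O(\theta)\big].\tag{2}$$
The bracket does not depend on $\phi$. Here
$$g^m_{kl}=\frac{(-1)^{l-m}}{(m-k)!\,(l-m)!}\quad\text{for }k\le m\le l,$$
and $g^m_{kl}=0$ otherwise. The coefficient of $X_{lk}$ is the complex conjugate of (2).

We also use the main theorem of elimination theory [15]. Consider polynomial equations that are homogeneous in some unknowns, depend polynomially on parameters, and have coefficients in a field $\mathbb F\subset\mathbb C$. The parameter values that admit a nonzero complex solution are then the common zeros of a family of polynomials over $\mathbb F$.

## III. Identification of pure states from five axes

Fix $\eta>0$ and a real $\gamma$ such that $\eta$ and $e^{i\gamma}$ are algebraically independent over $\mathbb Q$. Almost every pair qualifies. By the Lindemann–Weierstrass theorem, one explicit choice is $\eta=1/e$ and $\gamma=1$ rad.

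**Theorem 1.** *(a) For every $N$ there is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, the $z$ axis and the four axes*
$$(\theta,\phi)=(\epsilon,\pm\gamma),\qquad(\eta\epsilon,\pm\gamma)$$
*form a 1-determining set.*

*(b) If $N\ge2$ is a power of two, no set of four axes is 1-determining.*

The proof of (a) has three steps. The limit of small tilt turns the condition on eigenvalues into polynomial equations. These can be continued to a simpler, unphysical choice of the angles. There we exclude solutions by counting sign changes.

### A. The limit of small tilt

Suppose that (a) fails along a sequence $\epsilon\to0$. For each such $\epsilon$ there is an invisible $X^\epsilon\ne0$ with $n_-(X^\epsilon)\le1$. Its diagonal vanishes, because the $z$ axis is measured. Normalize it so that
$$\max_{k<l}\ \epsilon^{l-k}|X^\epsilon_{kl}|=1.$$
Along a subsequence, the limits
$$Y_{kl}=\frac{\kappa_l}{\kappa_k}\lim_{\epsilon\to0}\epsilon^{l-k}X^\epsilon_{kl},\qquad k<l,$$
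exist and define a nonzero strictly upper triangular matrix. Introduce the polynomials
$$h_m(Y;t)=\sum_{k<l}g^m_{kl}\,t^{\,l-k-1}\,Y_{kl}.$$
By Eq. (2), invisibility along the four tilted axes gives
$$\mathrm{Re}\,[\,t\,h_m(Y;t)\,]=0\quad\text{for all }m\text{ and }t\in\{e^{\pm i\gamma},\ \eta e^{\pm i\gamma}\}.\tag{3}$$

Now take indices $k<k'<l<l'$ and a real number $x$ with $k'<x<l$. In the principal submatrix of $X^\epsilon$ on these indices, multiply row and column $i$ by $\epsilon^{|i-x|}$. The $(k,k')$ entry becomes $O(\epsilon^{2(x-k')})$, and the $(l,l')$ entry becomes $O(\epsilon^{2(l-x)})$. The rescaled matrix therefore tends to
$$\begin{pmatrix}0&B\\B^\dagger&0\end{pmatrix},\qquad B_{ij}=\frac{\kappa_i}{\kappa_j}Y_{ij},\quad i\in\{k,k'\},\ j\in\{l,l'\}.$$
If $B$ were invertible, this limit would have two negative eigenvalues. Hence
$$Y_{kl}Y_{k'l'}=Y_{kl'}Y_{k'l}\qquad(k<k'<l<l').\tag{4}$$
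Let $\mathcal Q$ denote the set of complex strictly upper triangular matrices that satisfy (4). We must show that (3) has no nonzero solution in $\mathcal Q$.

### B. Continuation in the angles

Put $\zeta=e^{i\gamma}$ and $\omega=\zeta^{-2}$. The matrices
$$Z_{kl}=\zeta^{l-k}Y_{kl},\qquad Z'_{kl}=\zeta^{l-k}\,\overline{Y_{kl}}$$
belong to $\mathcal Q$. Equation (3) at $t=a\zeta^{\pm1}$, divided by $a$, reads
$$\begin{aligned}h_m(Z;a)+\omega\,h_m(Z';a\omega)&=0,\\ \omega\,h_m(Z;a\omega)+h_m(Z';a)&=0,\end{aligned}\qquad a\in\{1,\eta\}.\tag{5}$$

Regard $Z,Z'\in\mathcal Q$ as independent unknowns and $(\eta,\omega)$ as complex parameters. Equations (4) and (5) are homogeneous in the unknowns and have rational coefficients. The parameters that admit a nonzero solution are thus the common zeros of polynomials over $\mathbb Q$. These polynomials vanish at our algebraically independent pair, so they vanish identically.

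It follows that a nonzero solution also exists at $\eta=\omega=0$. There the equations decouple, and each of $Z$ and $Z'$ satisfies $h_m(\,\cdot\,;0)=h_m(\,\cdot\,;1)=0$. The following lemma gives the contradiction that proves (a).

**Lemma.** *If $Y\in\mathcal Q$ and $h_m(Y;0)=h_m(Y;1)=0$ for all $m$, then $Y=0$.*

### C. Proof of the lemma

*Factorization.* We have $h_m(Y;0)=Y_{m-1,m}-Y_{m,m+1}$, where entries outside the matrix are zero. Hence $Y_{m,m+1}=0$ for all $m$.

Assume $Y\ne0$. The coefficients $g^m_{kl}$ depend only on differences of indices, so we may shift the labels to make row $0$ the first nonzero row. Let $Y_{0n}$ be its last nonzero entry. Equation (4) gives
$$Y_{kl}=0\quad(0<k<n<l),\qquad Y_{0n}Y_{kl}=Y_{0l}Y_{kn}\quad(0<k<l<n).$$
Define
$$u_k=Y_{kn}/Y_{0n}\quad(0\le k<n),\qquad w_l=(-1)^lY_{0l}\quad(0<l\le n),$$
and set $u_n=w_0=0$. Then $u_0\ne0$, $w_n\neq0$, and $Y_{kl}=(-1)^lu_kw_l$ for $0\le k<l\le n$. For $0\le m<n$, only these entries contribute to $h_m$. With
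$$U_m=\sum_{k=0}^{m}\frac{u_k}{(m-k)!},\qquad W_m=\sum_{l=m}^{n}\frac{w_l}{(l-m)!}\qquad(0\le m\le n),$$
the hypotheses give
$$u_mw_{m+1}=0,\qquad U_mW_m=u_mw_m\qquad(0\le m<n).\tag{6}$$
We show that (6) forces $U$ and $W$ to oscillate more than $u$ and $w$, although the sums that define them can only reduce oscillation.

*Sign changes.* For a real sequence, let $S^-$ be the number of sign changes after deleting the zeros. Let $S^+$ be the largest number obtainable by assigning signs to the zeros. For a complex sequence $z$, put
$$s^\pm(z)=\frac1{2\pi}\int_0^{2\pi}S^\pm\big(\mathrm{Re}\,e^{i\alpha}z\big)\,d\alpha.$$
This average over projections is the device used for total curvature in Ref. [16].

The Budan–Fourier rule gives
$$s^+(U)\le s^-(u),\qquad s^+(W)\le s^-(w).\tag{7}$$
We recall the argument. For a real sequence with $x_0\ne0$, the polynomials $x_m(t)=\sum_{k\le m}x_kt^{m-k}/(m-k)!$ satisfy $\dot x_m=x_{m-1}$. Consider a time at which some of them vanish. Just before it, each vanishing entry has the sign opposite to that of its predecessor. Just after it, the two signs agree. The number of sign changes thus passes from $S^+$ to $S^-$ and never increases, so $S^+(x(1))\le S^-(x(0))$. Applying this to $\mathrm{Re}\,e^{i\alpha}u$, and to $\mathrm{Re}\,e^{i\alpha}w$ in reverse order, and averaging over $\alpha$ proves (7).

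For any nonzero sequence, $s^-$ is at most the number of nonzero entries minus one, and $s^+$ is at least the number of zeros. We need refinements of these two bounds. For a complex number $c\ne0$, let $\angle c=|\arg c|/\pi\in[0,1]$. Then
$$\angle(cc')\le\angle c+\angle c',\qquad\angle(-c)=1-\angle c.\tag{8}$$
The real parts of $e^{i\alpha}c$ and $e^{i\alpha}c'$ have opposite signs for a fraction $\angle(c'/c)$ of the angles $\alpha$.

Let $z=(z_m,\dots,z_{m'})$ have nonzero ends. In each real projection, the signs of the ends fix the parity of $S^\pm$. This parity differs from that of an integer $A$ for a fraction $\angle[(-1)^Az_{m'}/z_m]$ of the angles. Therefore
$$s^-(z)\le A-\angle\big[(-1)^Az_{m'}/z_m\big]\quad\text{if $z$ has at most $A+1$ nonzero entries},\tag{9}$$
$$s^+(z)\ge A+\angle\big[(-1)^Az_{m'}/z_m\big]\quad\text{if $z$ has at least $A$ zeros}.\tag{10}$$

*Comparison.* Call an index $m$ *active* if $p_m=u_mw_m\ne0$. Active indices lie strictly between $0$ and $n$. By (6), all four sequences are nonzero at an active index, while $U_m=0$ or $W_m=0$ at every inactive index $m<n$.

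Cut $[0,n]$ at the active indices into segments $[m,m']$ that share their endpoints. All counts of sign changes are additive over these segments. On a given segment, write
$$L=m'-m,\qquad\Sigma^-=s^-(u)+s^-(w),\qquad\Sigma^+=s^+(U)+s^+(W).$$
Let $A$ be the number of nonzero entries among $u_m,\dots,u_{m'-1}$. By (6), at most $L-A$ of $w_{m+1},\dots,w_{m'}$ are nonzero. There are four cases.

1. **Both ends are active.** Apply (9) to $u$ with $A$ and to $w$ with $L-A$. By (8),
$$\Sigma^-\le L-\angle\big[(-1)^Lp_{m'}/p_m\big].$$
The $L-1$ interior indices supply at least $A'$ zeros of $U$ and $L-1-A'$ zeros of $W$, for some $A'$. At both ends the product of $U$ and $W$ equals $p$. Equations (10) and (8) give
$$\Sigma^+\ge L-1+\angle\big[(-1)^{L-1}p_{m'}/p_m\big]=L-\angle\big[(-1)^Lp_{m'}/p_m\big].$$
Hence $\Sigma^+\ge\Sigma^-$.

2. **The left end is active and $m'=n$.** Since $u_n=0$, we have $\Sigma^-\le(A-1)+(L-A)=L-1$. The interior zeros give $\Sigma^+\ge L-1$.

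3. **$m=0$ and the right end is active.** Since $w_0=0$, we have $\Sigma^-\le A+(L-A-1)=L-1$. Each of the indices $0,\dots,m'-1$ supplies a zero, so $\Sigma^+\ge L$.

4. **There is no active index.** Then $\Sigma^-\le(A-1)+(n-A-1)=n-2$, whereas $\Sigma^+\ge n$.

Thus $\Sigma^+\ge\Sigma^-$ on every segment, with strict inequality on the first. Summing over the segments contradicts (7). This proves the lemma and Theorem 1(a). ∎

### D. Four axes are not enough

Embedding obstructions were brought into tomography in Ref. [17]. We combine that approach with convexity, which gains one dimension.

Suppose that four axes are 1-determining. Their statistics are equivalent to the $4N$ moments $\langle(\vec n_i\cdot\vec J)^p\rangle$ with $1\le p\le N$. The four first moments are linearly dependent. The data of all states therefore form a compact convex set $\mathcal B$ of dimension at most $4N-1$.

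The manifold $\mathbb{CP}^N$ of pure states maps injectively into $\mathcal B$. This map is an immersion, since a nonzero tangent vector $|\psi\rangle\langle\chi|+|\chi\rangle\langle\psi|$ has $n_-=1$ and cannot be invisible. Each pure state maps to an extreme point of $\mathcal B$, since otherwise a nontrivial mixture would reproduce its data.

Project radially from a point in the relative interior of $\mathcal B$. The projection is injective on the relative boundary. It also preserves the immersion property, because each tangent space lies in a supporting hyperplane, which is transverse to the radius. Hence $\mathbb{CP}^N$ embeds smoothly in $S^{4N-2}$. As $2N<4N-2$, the image misses a point, and $\mathbb{CP}^N$ embeds in $\mathbb R^{4N-2}$.

For a closed manifold embedded in Euclidean space with codimension $c$, the Stiefel–Whitney class of degree $c$ of the normal bundle vanishes [18, Corollary 11.4]. Here $c=2N-2$. The total class of $\mathbb{CP}^N$ is $(1+a)^{N+1}$ in $\mathbb Z_2[a]/(a^{N+1})$, where $a$ has degree two. If $N$ is a power of two, then $(1+a)^{2N}=1$, so the normal bundle has total class $(1+a)^{N-1}$. Its term of degree $2N-2$ is $a^{N-1}\ne0$. This contradiction proves (b). ∎

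## IV. Reconstruction of partially decohered states

Any loss of coherence between $r$ fixed phase states leaves the density matrix supported on their span. Its rank is then at most $r$. The next result determines such a state without prior knowledge of the components.

Take two equatorial axes with azimuths $\pm\beta$, where $\delta=e^{i\beta}$ is transcendental, for example $\beta=1$ rad. Around each of them, place $4r-1$ equally spaced axes on a cone of half-angle $\epsilon$. The two central axes are not measured.

**Theorem 2.** *For all $N,r\ge1$, these $8r-2$ axes are $r$-determining for every sufficiently small $\epsilon>0$. For $N=2r$, every $r$-determining set has at least $4r+1$ axes.*

For the second statement, note that every Hermitian matrix in dimension $2r+1$ has $\min(n_+,n_-)\le r$. By the criterion, applied to $\pm X$, the axes must determine all states. This requires $2N+1=4r+1$ axes [4].

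Suppose that the first statement fails along a sequence $\epsilon\to0$. Choose invisible operators $X^\epsilon$ of unit norm with $n_-\le r$, and pass to a limit $X\ne0$. Then $n_-(X)\le r$.

*A band of $X$ vanishes in two bases.* Work in the eigenbasis of either central axis. As in Ref. [3], take a discrete Fourier transform over the azimuths of its cone. By (2), the component $q$ involves only entries with $l-k\equiv q$ modulo $4r-1$. For $0\le q\le2r-1$, all such entries with $l-k\ne q$ have $|l-k|\ge2r>q$. Dividing by $\epsilon^q$ and taking the limit gives
$$\sum_k g^m_{k,k+q}\,\frac{\kappa_{k+q}}{\kappa_k}\,X_{k,k+q}=0,\qquad m=0,\dots,N-q.$$
This system is triangular with nonzero diagonal. In both eigenbases, therefore,
$$X_{kl}=0\qquad\text{for }|k-l|\le2r-1.\tag{11}$$

*Consequence for the range of $X$.* Let $\nu=\min\{n_+(X),n_-(X)\}$ and $D=2\nu$. Since $X$ is nonzero and traceless, $1\le\nu\le r$. Choose a $D$-dimensional subspace $V$ of the range of $X$, with basis $\psi_1,\dots,\psi_D$.

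By (11), the Hermitian form of $X$ vanishes on the span of any $D$ consecutive eigenvectors $e_k,\dots,e_{k+D-1}$ of either central spin component. The projection of this span onto the range of $X$ is totally isotropic for a nondegenerate form of signature $(n_+,n_-)$. Its dimension is thus at most $\nu$. In both bases,
$$\operatorname{rank}\big[\langle e_{k+i}|\psi_j\rangle\big]_{0\le i<D,\ 1\le j\le D}\le\nu,\qquad k=0,\dots,N+1-D.\tag{12}$$

*Polynomial form of the condition.* The spin component at azimuth $\beta$, multiplied by $\delta$, is
$$T=\tfrac12(J_++\delta^2J_-),$$
with eigenvalues $x_k=\delta(k-N/2)$. The vector $T^k|0\rangle$ equals $\kappa_k|k\rangle$ plus lower Fock states. Hence every vector can be written uniquely as $\psi=f_\psi(T)|0\rangle$ with $\deg f_\psi\le N$. The coefficients of $f_\psi$ are linear in $\psi$ and polynomial in $\delta$. At $\delta=0$,
$$f_\psi(x)=\sum_k\langle k|\psi\rangle\,x^k/\kappa_k.\tag{13}$$
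For the physical value of $\delta$, we have $\langle e_k|\psi\rangle=f_\psi(x_k)\langle e_k|0\rangle$. Taking $\psi=e_k$ shows that $\langle e_k|0\rangle\ne0$.

Put $\Delta f(x)=[f(x+\delta)-f(x)]/\delta$ and
$$C_V(x)=\det\big[\Delta^if_{\psi_j}(x)\big]_{0\le i<D,\ 1\le j\le D}.$$
This is a polynomial in $x$ and $\delta$, and it is linear in the Plücker coordinates of $V$. By (12), the matrix has corank at least $\nu$ at $x=x_k$ for $0\le k\le N+1-D$. It follows that
$$\prod_{k=0}^{N+1-D}(x-x_k)^\nu\quad\text{divides}\quad C_V(x).\tag{14}$$
The linear flip $F|k\rangle=|N-k\rangle$ exchanges the two central spin components, so (14) also holds for $FV$.

Divisibility by a monic polynomial means that the remainder vanishes. Both conditions are therefore polynomial in $\delta$ and homogeneous in the Plücker coordinates, with algebraic coefficients. They have a common solution on the Grassmannian for a transcendental $\delta$. By elimination, they also have a solution $V$ for $\delta=0$.

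*Counting zeros.* At $\delta=0$, the polynomials $C_V$ and $C_{FV}$ are Wronskians. By (14), their orders of vanishing at $x=0$ add up to at least
$$2\nu(N+2-D)=D(N+2-D).$$
We compare this with the classical ramification count for linear series (see, for example, Ref. [19]). Among the nonzero vectors of $V$, the lowest occupied Fock index takes $D$ values $a_j$, and the highest takes $D$ values $b_j$. By (13), the two orders of vanishing are
$$\sum_j a_j-\binom D2\qquad\text{and}\qquad\sum_j(N-b_j)-\binom D2.$$
The sums $\sum_j a_j$ and $\sum_j b_j$ are the smallest and largest index sums of a nonzero Plücker coordinate of $V$, so $\sum_j a_j\le\sum_j b_j$. The two orders thus add up to at most $D(N+1-D)$. This contradiction proves Theorem 2. ∎

## V. Experimental considerations and conclusions

The measurements need only the operations proposed in Ref. [2]: an energy bias, a tunneling pulse with the interactions switched off, and a count of the atoms. Theorem 1 uses one direct count and four counts after short pulses. We have assumed a fixed atom number and single-atom resolution.

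Small errors are tolerated, by the compactness argument of Ref. [11]. The Hermitian matrices with unit trace norm and $n_-\le r$ form a compact set. For an $r$-determining set of $K$ axes there is consequently a finite constant $C$ such that
$$\|\rho-\sigma\|_1\le C\sum_{i=1}^K\sum_m\big|P^\rho_{\vec n_i}(m)-P^\sigma_{\vec n_i}(m)\big|\tag{15}$$
for all states $\rho$ and all states $\sigma$ of rank at most $r$. For the same reason, every sufficiently close set of axes is also $r$-determining. The arithmetic conditions on the angles therefore need not be met exactly.

The state can be reconstructed by minimizing the total absolute misfit to the measured frequencies over all density matrices, which is a semidefinite program. Suppose that the frequencies have total error $\xi$, and that the true state is within $\xi'$ in trace norm of a state of rank at most $r$. By (15) and the triangle inequality, every minimizer is within $\xi'+C(2\xi+K\xi')$ of the true state.

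For fixed $K$, however, the constant $C$ must grow rapidly with $N$. A band $|\vec n_i\cdot\vec p\,|<s$ covers a fraction $s$ of the sphere of directions $\vec p$. Hence some direction satisfies $|\vec n_i\cdot\vec p\,|\ge1/K$ for all $i$. Let $X$ be the difference between the equal superposition of the coherent states along $\pm\vec p$ and their equal mixture, so that $\|X\|_1=1$. For an axis at angle $\vartheta$ from $\vec p$,
$$\sum_m|P^X_{\vec n}(m)|\le\sum_m\binom Nm\Big(\cos\frac\vartheta2\,\sin\frac\vartheta2\Big)^N=\sin^N\vartheta.$$
Along each measured axis this is at most $e^{-N/(2K^2)}$, and so
$$C\ge K^{-1}e^{N/(2K^2)}$$
for every choice of axes. A constant that is polynomial in $N$ for all pure states requires at least of order $\sqrt{N/\ln N}$ axes. Our theorems thus concern the number of settings. They do not give a polynomial bound on the number of repetitions, and we have not estimated the admissible tilt $\epsilon_0$.

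To conclude, five counting statistics identify every pure state of the junction among all density matrices, including superpositions of any number of phase states. No smaller number works for all $N$. For rank $r\ge2$, the smallest number valid for all $N$ lies between $4r+1$ and $8r-2$, and its exact value remains open.
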